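# Augmentations are sheaves: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ng, Rutherford, Shende, Sivek and Zaslow that the augmentation category of a Legendrian link in $\mathbb R^3$ is $A_\infty$-equivalent to its category of microlocal rank one sheaves. One mapping cone over the Chekanov–Eliashberg algebra defines the functor globally. A filtration with one step per crossing shows that it is fully faithful, and row reduction shows that it is essentially surjective.

## 1. Introduction

**Theorem** ([NRSSZ, Theorem 7.1]). *Let $\Lambda\subset\mathbb R^3$ be a Legendrian link with a $\mathbb Z$-valued Maslov potential $\mu$, and let $k$ be any field. There is an $A_\infty$-equivalence*
$$\mathcal Aug_+(\Lambda,\mu;k)\ \simeq\ \mathcal C_1(\Lambda,\mu;k).$$

An equivalence means an $A_\infty$-functor that is fully faithful and essentially surjective on cohomology. Such functors have quasi-inverses [Se, Theorem 2.9], so a zigzag of them suffices.

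**Previous work.** The theorem was conjectured by Shende, Treumann and Zaslow [STZ]. The proof in [NRSSZ], the simplest one I know, is local-to-global. It builds a cosheaf of bordered DGAs and a presheaf of augmentation categories, and it introduces a third category, of Morse complexes. It compares the three categories on four kinds of slices, matches the restriction functors up to homotopy, proves that the presheaf is a sheaf, and takes homotopy limits of categories. An, Bae and Su [ABS] extend this method to Legendrian graphs.

Broader comparisons rest on Floer theory. One combines [GPS, §6.4] with the surgery formula [BEE, EL]. Another is Liu's Morita equivalence [Liu] between larger categories that contain the two above. Rutherford and Sullivan [RS] construct sheaves from augmentations of Legendrian surfaces, at the level of objects.

**What is new.** The new part is the proof. For a link in plat position we write down a single global functor, with all its higher terms (§4), and check directly that it is an equivalence (§6). There are no local augmentation categories, no intermediate category, no homotopy-commutative diagrams and no descent for categories. The comparison of morphisms comes down to one observation: *each crossing adds one generator on the augmentation side and deletes one entry of a triangular matrix on the sheaf side.*

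From [NRSSZ] we take only the definition of $\mathcal Aug_+$, in its matrix form. Their other model, defined by counting disks on parallel copies of a plat front, is treated from scratch in §7. Besides standard homological algebra we use four earlier results, stated below as Facts A–D. Each concerns only one side of the equivalence.

**Credit for ideas.** The half-disk matrices of §4.2 come from Kálmán [Ka] and Sivek [Si]. Reading an augmented crossing as a handleslide is due to Henry [He]. Sheaves are built from such data in [NRSSZ] and [RS]. Section 3 compresses the invariance argument of [NRSSZ], and Lemma 5 uses Beilinson's argument for exceptional collections. That an explicit functor should exist was suggested by Bourgeois and Shende; see [CNS, §1.2].

## 2. The two categories

### 2.1. The DGA

Orient $\Lambda$ and choose base points, at least one on each component. They cut $\Lambda$ into *segments*. The Chekanov–Eliashberg DGA $\mathcal A$ [Ch, ENS, NR] is the free noncommutative $k$-algebra on the Reeb chords and on one invertible generator $t$ for each base point. The differential $\partial$ has degree $-1$, with $|t|=0$ and $\partial t=0$. An *augmentation* is a DGA map $\epsilon:\mathcal A\to k$.

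Regard a chord as an arrow from the segment containing its upper end to the segment containing its lower end. Regard $t$ as an arrow from the segment before its base point to the segment after it, and $t^{-1}$ as the reverse arrow. Let $\mathcal A(u,u')$ be the span of the words that, read from left to right, are paths from $u$ to $u'$. It includes $1$ if $u=u'$. Following the boundary of a disk shows that $\partial$ preserves $\mathcal A(u,u')$.

### 2.2. The augmentation category

The *letters* are the chords, the generators $t$, and one symbol $y_u$ of degree $-1$ for each segment $u$. The objects of $\mathcal Aug_+$ are the augmentations. Each space $\mathrm{Hom}_+(\epsilon,\epsilon')$ has one basis vector $s^+$ for each letter $s$, of cohomological degree $|s|+1$.

Fix augmentations $\epsilon_0,\dots,\epsilon_m$. Let $\Omega$ be the free algebra on symbols $s^{ab}$ of degree $|s|$, where $s$ is a letter and $0\le a<b\le m$. Let $Y_u$ be the strictly upper triangular matrix $(y_u^{ab})$. Let $\Phi$ be the algebra map from $\mathcal A$ to upper triangular matrices over $\Omega$ given on generators by
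$$\Phi(s)^{aa}=\epsilon_a(s),\qquad \Phi(s)^{ab}=s^{ab}\quad(a<b).$$
The differential of $\Omega$ is given, entry by entry, by
$$\partial Y_u=Y_u^2,\qquad \partial\Phi(\xi)=\Phi(\partial\xi)+Y_u\Phi(\xi)-(-1)^{|\xi|}\Phi(\xi)Y_{u'}\quad\text{for }\xi\in\mathcal A(u,u').\tag{1}$$
The second formula is a definition when $\xi$ is a generator, and then follows in general from the Leibniz rule.

A *chain* from $a_0$ to $a_\nu$ is a word $w=s_1^{a_0a_1}s_2^{a_1a_2}\cdots s_\nu^{a_{\nu-1}a_\nu}$. A nonempty chain determines a basis element of the bar construction,
$$w^*=(-1)^{\sum_{i<j}|s_i||s_j|}\,[s_\nu^+|\cdots|s_1^+],\qquad s_i^+\in\mathrm{Hom}_+(\epsilon_{a_{i-1}},\epsilon_{a_i}).$$
The $A_\infty$-structure is defined by taking the bar differential $\delta$ to be the transpose of $\partial$:
$$\delta w^*=\sum_{\tilde w}\langle\partial\tilde w,w\rangle\,\tilde w^*,\qquad\text{so that}\qquad m_1s^+=\sum_{\tilde s}\langle\partial\tilde s^{01},s^{01}\rangle\,\tilde s^+ .$$
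Here $\langle\,\cdot\,,w\rangle$ is the coefficient of $w$.

This is the construction of [NRSSZ, §§3.3–3.4], with the same signs. Our $t^{ab}$ is their $\epsilon_a(t)x^{ab}$, and we have dropped their generators with $a\ge b$, which do not enter the operations. Geometrically, (1) is the differential for $m+1$ parallel copies of $\Lambda$ in the Lagrangian projection. The term $\Phi(\partial\xi)$ counts disks that collapse to disks of $\Lambda$, and the terms with $Y$ count thin disks between the copies.

### 2.3. The sheaf category

Let $\mathrm{Ch}$ be the dg category of complexes of sheaves of $k$-vector spaces on the front plane $\mathbb R^2_{xz}$. Let $\mathrm{Sh}$ be the dg derived category. The dg functor $\mathrm{Ch}\to\mathrm{Sh}$ induces the usual functor from the homotopy category to the derived category.

The category $\mathcal C_1\subset\mathrm{Sh}$ is the full subcategory of constructible complexes that vanish for $z\ll0$, have singular support at infinity in $\Lambda$, and have microlocal rank one with respect to $\mu$. Stratify the plane by the cusps, crossings, arcs and regions of the front.

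**Fact A** ([STZ, §§3.3, 5.1]). *A complex $F$ lies in $\mathcal C_1$ if and only if the following hold.*

* **(S1)** *$F$ is acyclic for $z\ll0$ and has locally constant cohomology on each stratum. The generization map from any point of the front to the region directly below it is a quasi-isomorphism.*
* **(S2)** *At each crossing $c$, with upper arcs $nw,ne$ and upper region $N$, the total complex of $F_c\to F_{nw}\oplus F_{ne}\to F_N$ is acyclic.*
* **(S3)** *On an arc of Maslov potential $\mu$, the cone of the generization map to the region above is quasi-isomorphic to $k[\mu]$.*

We call the cone in (S3) the *microstalk*. For a locally closed set $Z$, we write $k_Z$ for the constant sheaf on $Z$ extended by zero.

## 3. Reduction to plats

**Fact B** ([GKS]; [STZ, Theorem 4.1 and §5.1]). *A Legendrian isotopy of $(\Lambda,\mu)$ induces an equivalence of the categories $\mathcal C_1$.*

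**Fact C** ([Ch, ENS, Mi, NR]). *Take one base point on each component. The DGAs of Legendrian isotopic pairs $(\Lambda,\mu)$ become isomorphic after stabilizations, by an isomorphism that identifies the subspaces $\mathcal A(u,u')$. A stabilization adjoins two chords $s,s'$ with the same source and target, with $\partial s=s'$.*

**Lemma 1.** *Up to equivalence, $\mathcal Aug_+$ is independent of the base points and invariant under Legendrian isotopy.*

*Proof.* Section 2.2 applies to any DGA presented by arrows as in §2.1. Let $f:\mathcal A\to\mathcal B$ be a map of two such DGAs. Suppose that each segment of $\mathcal A$ is a segment of $\mathcal B$ and that $f\mathcal A(u,u')\subset\mathcal B(u,u')$. By (1), the rules $\Phi(s)\mapsto\Phi(fs)$ and $Y_u\mapsto Y_u$ define DGA maps
$$\Omega(\epsilon_0f,\dots,\epsilon_mf)\to\Omega(\epsilon_0,\dots,\epsilon_m).$$
These take chains to combinations of chains and are compatible with passing to subsequences of the $\epsilon_a$. Their transposes therefore form an $A_\infty$-functor $f^*$. It is an isomorphism if $f$ has an inverse of the same kind.

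The functor $f^*$ is an equivalence when $f$ is the inclusion given by either of two moves:

1. a stabilization;
2. adjoining a new segment $u'$ and a generator $t$ from an old segment to $u'$.

Indeed, every augmentation extends, so $f^*$ is onto on objects. On morphisms it is the projection that kills the two new basis vectors. The kernel is acyclic, because $m_1s'^+=s^+$ in the first case and $m_1y_{u'}^+=-\epsilon_0(t)\,t^+$ in the second.

Changing base points does not change the disks (compare [NR]). Sliding a base point past an end of a chord $s$ changes $\mathcal A$ by an isomorphism $s\mapsto t^{\pm1}s$ or $s\mapsto st^{\pm1}$. Doubling a base point replaces $t$ by $t't''$ in all differentials. With $t't''$ and $t'$ as generators, this is move 2. So we may reduce to one base point per component and apply Fact C. ∎

Every link is Legendrian isotopic to a *plat*. This is a front with $n$ left cusps on one vertical line, $n$ right cusps on another, and crossings $c_1,\dots,c_\ell$, in order from left to right, between them. From now on $\Lambda$ is a plat, with one base point at each right cusp. Each segment then consists of the two strands leaving one left cusp.

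## 4. The functor

### 4.1. A complex over $\mathcal A$ gives an $A_\infty$-functor

A *complex of open sets* is a left dg $\mathcal A$-module, free on a finite homogeneous basis, with a segment $u(g)$ and an open set $O_g\subset\mathbb R^2$ for each basis element $g$. Writing $\partial g=\sum_hM_{gh}h$, we require
$$M_{gh}\in\mathcal A(u(g),u(h)),\qquad M_{gh}=0\ \text{ unless }\ O_g\subset O_h .$$
Consider the graded sheaf $K=\bigoplus_g k_{O_g}[\,|g|\,]$. A scalar matrix that vanishes unless $O_g\subset O_h$ acts on $K$ through the inclusions $k_{O_g}\subset k_{O_h}$.

**Lemma 2.** *A complex of open sets defines an $A_\infty$-functor $S:\mathcal Aug_+\to\mathrm{Ch}$ with $S(\epsilon)=(K,\epsilon(M))$. Up to signs, its linear term $S_1$ is as follows.*

* *$S_1(y_u^+)$ is the projection onto the summands with $u(g)=u$.*
* *For a generator $s$ of $\mathcal A$, the map $S_1(s^+)$ has matrix $\langle\Phi(M_{gh})^{01},s^{01}\rangle$.*

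*Proof.* Take the free left $\Omega$-module on copies $g^0,\dots,g^m$ of each $g$, and collect these copies in a column $\mathbf g$. Write $\Phi(\xi g)=\Phi(\xi)\mathbf g$ and define
$$\partial\mathbf g=Y\mathbf g+\Phi(\partial g),\qquad Y=Y_{u(g)} .$$
By (1), $\partial\Phi(\partial g)=Y\Phi(\partial g)+\Phi(\partial^2g)=Y\Phi(\partial g)$. Hence
$$\partial^2\mathbf g=Y^2\mathbf g-Y\big(Y\mathbf g+\Phi(\partial g)\big)+Y\Phi(\partial g)=0 .$$

Expand $\partial g^a=\sum_w w\cdot(f_wg)^b$, where $w$ runs over the chains from $a$ to any $b\ge a$. Each $f_w$ is an endomorphism of $K$ of degree $|w|+1$. It depends only on the letters of $w$ and the augmentations that $w$ passes through. The empty chain at $a$ gives the differential of $S(\epsilon_a)$.

For nonempty $w$, the coefficient of $w$ in $\partial^2=0$ reads
$$\sum_{\tilde w}\langle\partial\tilde w,w\rangle f_{\tilde w}+(-1)^{|w|}Df_w+\sum_{w=w'w''}(-1)^{|w'|}f_{w''}f_{w'}=0,\tag{2}$$
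where $D$ is the differential in $\mathrm{Ch}$ and $w',w''$ are nonempty.

It remains to normalize signs. Put $\sigma(N)=-(-1)^{N(N+1)/2}$ and $\tau(w^*)=\sigma(|w|)f_w$. We have
$$\sigma(N+1)=-(-1)^N\sigma(N),\qquad \sigma(N')\sigma(N'')=-(-1)^{N'N''}\sigma(N'+N'').$$
So (2) becomes
$$\tau(\delta w^*)=D\tau(w^*)+\sum_{w=w'w''}(-1)^{|w'||w''|}(-1)^{|w''|+1}\,\tau(w''^*)\,\tau(w'^*).$$
Since $w^*=(-1)^{|w'||w''|}[w''^*|w'^*]$, these are the $A_\infty$-functor equations in bar form. The linear term is $S_1(s^+)=\tau[s^+]$, which is as stated. ∎

### 4.2. The DGA of a plat

Number the strands $1,\dots,2n$ from top to bottom at the left end. A strand keeps its number through crossings. Strand $i$ has Maslov potential $\mu_i$ and lies in a segment $u(i)$. At a crossing or right cusp, **$p$ and $q$ always denote the upper and lower strands arriving from the left.** At a left cusp they denote its upper and lower strands.

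Cover the $x$-axis by open intervals $I_0,\dots,I_{\ell+1}$, of which only consecutive ones meet. Choose them so that the left cusps lie only over $I_0$, the crossing $c_j$ only over $I_j$, and the right cusps only over $I_{\ell+1}$. Put $J_j=I_{j-1}\cap I_j$.

For $0\le j\le\ell$, fix a vertical line over $J_{j+1}$. A *half-disk* is a region bounded by this line and two paths in the front. The paths run rightwards from a common left cusp and do not meet again. They may turn only at crossings, and at such a corner the region covers just the top quadrant or just the bottom quadrant.

The *weight* of a half-disk is the product of its corners, read counterclockwise from the line. A corner at $c$ contributes $c$ in the top quadrant and $-(-1)^{|c|}c$ in the bottom quadrant. Let $A^j_{ih}\in\mathcal A(u(i),u(h))$ be the total weight of the half-disks whose upper path ends on strand $i$ and whose lower path ends on strand $h$.

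**Fact D** (Ng's resolution [Ng, §2]). *A link Legendrian isotopic to the plat has DGA generated by the crossings $c_j$, the right cusps $r_i$, and the $t_i^{\pm1}$, with*
$$|c_j|=\mu_p-\mu_q,\quad \partial c_j=A^{j-1}_{pq},\qquad\qquad |r_i|=1,\quad \partial r_i=t_i^{\pm1}+A^{\ell}_{pq}.$$

The exponent of $t_i$ depends on the orientation. We have put the negative orientation signs on the bottom and right quadrants of even crossings. Other choices only change the signs of generators.

The nonzero entries of $A^0$ are $A^0_{2i-1,2i}=1$. At $c=c_j$, a boundary path either goes straight or turns. Therefore
$$A^j_{iq}=A^{j-1}_{iq}+A^{j-1}_{ip}c\ \ (i\ne p),\qquad A^j_{ph}=A^{j-1}_{ph}-(-1)^{|c|}cA^{j-1}_{qh}\ \ (h\ne q),\qquad A^j_{pq}=0.\tag{3}$$
All other entries are unchanged. In particular $A^j_{qp}=0$.

Let $\mathcal M_j$ be the free left $\mathcal A$-module on $v_1,\dots,v_{2n}$, with $|v_i|=\mu_i$ and $\partial v_i=\sum_hA^j_{ih}v_h$. Define an $\mathcal A$-linear map
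$$E_j:\mathcal M_j\to\mathcal M_{j-1},\qquad v_p\mapsto v_p-c_jv_q,\qquad v_i\mapsto v_i\ \ (i\ne p).$$

**Lemma 3.** *Each $\mathcal M_j$ is a dg module, and $E_j$ is an isomorphism of dg modules.*

*Proof.* Work in $\mathcal M_{j-1}$. Write $A=A^{j-1}$, $c=c_j$ and $v_p'=v_p-cv_q$. With sums over $h\ne p,q$, we have
$$\partial v_i=A_{ip}v'_p+(A_{iq}+A_{ip}c)v_q+\sum A_{ih}v_h\qquad(i\neq p),$$
$$\partial v_p'=(A_{pq}-\partial c)v_q+\sum\big(A_{ph}-(-1)^{|c|}cA_{qh}\big)v_h .$$
Since $\partial c=A_{pq}$, these coefficients are those of (3). So $E_j$ commutes with $\partial$. Finally $\partial^2=0$ on $\mathcal M_0$, and hence on every $\mathcal M_j$. ∎

Put $A^{\ell+1}=A^\ell$, $\mathcal M_{\ell+1}=\mathcal M_\ell$ and $E_{\ell+1}=1$.

### 4.3. The mapping cone

Prolong the two strands at each cusp by a common horizontal ray. Strand $i$ becomes the graph of a continuous function $\varphi_i:\mathbb R\to\mathbb R$. For an interval $I$, put
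$$O_i(I)=\{(x,z):x\in I,\ z>\varphi_i(x)\}.$$
If $A^j_{ih}\ne0$ then $\varphi_i\ge\varphi_h$ on $I_j$. So for $I\subset I_j$, attaching $u(i)$ and $O_i(I)$ to $v_i$ makes $\mathcal M_j$ a complex of open sets $\mathcal M_j(I)$. Define
$$\boxed{\ \mathcal K=\mathrm{Cone}\Big(\bigoplus_{j=1}^{\ell+1}\mathcal M_j(J_j)\xrightarrow{\ 1-E_j\ }\bigoplus_{j=0}^{\ell+1}\mathcal M_j(I_j)\Big).\ }$$
Here $1$ maps $\mathcal M_j(J_j)$ to $\mathcal M_j(I_j)$, and $E_j$ maps it to $\mathcal M_{j-1}(I_{j-1})$. This cone is again a complex of open sets, because at $c_j$ we have $\varphi_p>\varphi_q$ on $J_j$.

Let $S$ be the functor that Lemma 2 associates to $\mathcal K$. We will show that $S$, followed by $\mathrm{Ch}\to\mathrm{Sh}$, is an equivalence onto $\mathcal C_1$.

## 5. Sheaves on a strip

**Lemma 4.** *Let $\varphi,\varphi'$ be continuous functions on an open interval, and let $O,O'$ be the open sets above their graphs. If $\{\varphi<\varphi'\}$ is empty, then $\mathrm{Ext}^*(k_O,k_{O'})$ is $k$ in degree $0$. If it is a nonempty interval, then $\mathrm{Ext}^*(k_O,k_{O'})=0$.*

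*Proof.* We have $\mathrm{Ext}^*(k_O,k_{O'})=H^*(O;k_{O'})=H^*(O,O\setminus O')$. The set $O$ is contractible. The set $O\setminus O'=\{\varphi(x)<z\le\varphi'(x)\}$ is empty in the first case and contractible in the second. ∎

We use this together with a standard fact. If there are no higher Exts from the terms of one bounded complex to the terms of another, then the ordinary Hom complex computes the derived Hom.

Let $V$ be the graded vector space with basis $v_i$ in cohomological degree $-\mu_i$. For $I$ one of the $I_j$ or $J_j$, put
$$P_I=\bigoplus_ik_{O_i(I)}[\mu_i],\qquad \mathfrak b(I)=\mathrm{End}(P_I)\subset\mathrm{End}(V).$$
The algebra $\mathfrak b(I)$ is spanned by the matrix units $v_i\mapsto v_h$ with $\varphi_i\ge\varphi_h$ on $I$. If there is no crossing over $I$, it is the full triangular algebra for the order of the strands by height. Thus
$$\mathfrak b(J_j)=\mathfrak b(I_j)\oplus k\cdot(v_p\mapsto v_q)\quad(1\le j\le\ell),\qquad \mathfrak b(J_{\ell+1})=\mathfrak b(I_{\ell+1}).\tag{4}$$

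**Lemma 5.** *Let $F\in\mathcal C_1$. In the derived category of the strip $I_j\times\mathbb R$, the restriction of $F$ is isomorphic to $(P_{I_j},d_j)$ for some differential $d_j\in\mathfrak b(I_j)$. For $j=0$ and $j=\ell+1$, we may take $d_jv_p=v_q$ and $d_jv_q=0$ at every cusp.*

*Proof.* Write $O_i=O_i(I_j)$. Define a *cell* to be a region of the strip together with the points of the front directly above it. By (S1), $F$ has locally constant cohomology on each cell. By (S1) and (S3), its stalks have finite-dimensional total cohomology. So on a contractible cell, $F$ is a finite sum of shifted constant sheaves.

On a cusp strip, $F$ vanishes on the outer cell. The other cells are the sets $Z=O_q\setminus O_p$ inside the cusps. They are contractible and have disjoint closures. By (S3), $F\cong\bigoplus k_Z[\mu_q]$. Since $k_Z=k_{O_q}/k_{O_p}$ and $\mu_p=\mu_q+1$, this is the claim.

On a crossing strip, put $O_*=O_p\cap O_q$. The sets $O_*\subset O_p\subset O_p\cup O_q$, together with the $O_i$ for $i\ne p,q$, are totally ordered by inclusion. The complex $F$ vanishes outside the largest. The smallest set and the successive differences are contractible cells. Moreover $k_{O_p\cup O_q}$ is the cone of $k_{O_*}\to k_{O_p}\oplus k_{O_q}$. Hence $F$ lies in the triangulated category generated by $k_{O_*}$ and the $k_{O_i}$.

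Lemma 4 applies to any two of the functions $\varphi_i$ and $\max(\varphi_p,\varphi_q)$. So every derived morphism between bounded complexes of finite sums of these generators is represented by a chain map. Such complexes are therefore closed under cones, and $F$ is isomorphic to one of them.

If a component $k_O\to k_O$ of its differential is nonzero, cancel those two summands by Gaussian elimination. When no such component remains, the complex has a finite filtration with quotients $W_*\otimes k_{O_*}$ and $W_i\otimes k_{O_i}$, where the $W$'s are graded vector spaces with zero differential.

The total complex in (S2) is acyclic for each $k_{O_i}$ and one-dimensional for $k_{O_*}$. So $W_*=0$. The microstalk along strand $i$ is then $W_i$, and (S3) gives $W_i=k[\mu_i]$. ∎

## 6. Proof of the theorem

For an augmentation $\epsilon$, write $d_j=\epsilon(A^j)$ and $e_j=\epsilon(E_j)$, viewed as operators on $V$. Glue the complexes $(P_{I_j},d_j)$ on the strips along the isomorphisms $e_j$, and call the result $\bar S(\epsilon)$. There is an exact Mayer–Vietoris sequence
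$$0\to\bigoplus_j(P_{J_j},d_j)\xrightarrow{\ 1-e_j\ }\bigoplus_j(P_{I_j},d_j)\to\bar S(\epsilon)\to0.\tag{5}$$
By construction, $S(\epsilon)$ is the cone of the first map. So there is a quasi-isomorphism $\pi:S(\epsilon)\to\bar S(\epsilon)$ that kills the summands $P_{J_j}[1]$.

### Step 1. $S(\epsilon)$ lies in $\mathcal C_1$

We check Fact A for $\bar S(\epsilon)$ on each strip. On a crossing strip it is filtered with quotients $k_{O_i}[\mu_i]$.

On a cusp strip it is filtered with one quotient $[k_{O_p}\to k_{O_q}]$ for each cusp. The map is $1$ at a left cusp, and $\epsilon(A^\ell_{pq})=-\epsilon(t_i)^{\pm1}\ne0$ at a right cusp. So this quotient is quasi-isomorphic to $k_{O_q\setminus O_p}[\mu_q]$.

All these quotients satisfy (S1) and (S2). On strand $i$ exactly one of them has nonzero microstalk, and that microstalk is $k[\mu_i]$.

### Step 2. $S$ is fully faithful

By Lemma 4, there are no higher Exts from the terms of $S(\epsilon)$ to those of $\bar S(\epsilon')$. So $C=\mathrm{Hom}_{\mathrm{Ch}}(S(\epsilon),\bar S(\epsilon'))$ computes the derived Hom. We must show that
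$$\Theta=\pi\circ S_1(-):\mathrm{Hom}_+(\epsilon,\epsilon')\to C$$
is a quasi-isomorphism.

Give the letters $y_u$ *level* $0$, the letter $c_j$ level $j$, and the letters $r_i,t_i$ level $\ell+1$. Give the summands of $\mathcal K$ and $S(\epsilon)$ over $I_j$ and $J_j$ level $j$. In both $\Omega$ and $\mathcal K$, the differential of a generator of level $j$ involves only letters and basis elements of level at most $j$.

Filter $\mathrm{Hom}_+$ by the spans of the $s^+$ of level $\ge j$. Filter $C$ by the maps that vanish on the summands of level $<j$. These are finite filtrations by subcomplexes, and $\Theta$ preserves them by Lemma 2. It suffices to check each graded piece.

*Level $0$.* The source has basis $y_u^+$ and zero differential. The target is $\mathfrak b(I_0)$ with differential $[d_0,-]$. Write $V=\bigoplus V_i$, where $V_i=\langle v_{2i-1},v_{2i}\rangle$ is acyclic. Then $\mathfrak b(I_0)$ is the sum of the acyclic complexes $\mathrm{Hom}(V_i,V_{i'})$ for $i<i'$ and of the triangular endomorphisms of each $V_i$. The latter form a complex $k^2\twoheadrightarrow k$ with cohomology spanned by $\mathrm{id}_{V_i}$. By Lemma 2, $\Theta$ sends the $y_u^+$ to these $n$ identities, up to sign.

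For $j\ge1$, the graded piece of $S(\epsilon)$ is $\mathrm{Cone}(P_{J_j}\to P_{I_j})$. So the graded piece of $C$ is
$$\mathrm{Cone}\big(\mathfrak b(I_j)\hookrightarrow\mathfrak b(J_j)\big)[-1]\ \xrightarrow{\ \sim\ }\ \big(\mathfrak b(J_j)/\mathfrak b(I_j)\big)[-1].$$
The arrow restricts a map to the summand $P_{J_j}[1]$ and reduces modulo $\mathfrak b(I_j)$.

*Level $j$, for $1\le j\le\ell$.* The source is spanned by $c_j^+$. By (4), the quotient above is spanned by $v_p\mapsto v_q$. Since $\pi$ kills $P_{J_j}[1]$, only the block $1-E_j$ of the differential of $\mathcal K$ contributes to $\Theta(c_j^+)$ on that summand. The letter $c_j$ occurs in this block exactly once, as the coefficient of $v_p\mapsto v_q$. The gluing map fixes $v_q$. Hence $c_j^+$ is sent to $\pm(v_p\mapsto v_q)$.

*Level $\ell+1$.* The target is acyclic by (4). The source has basis $t_i^+,r_i^+$. Because of the term $t_i^{\pm1}$ in $\partial r_i$, the element $m_1t_i^+$ is a nonzero multiple of $r_i^+$. So the source is acyclic too.

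Thus $\Theta$ is a quasi-isomorphism.

### Step 3. $S$ is essentially surjective

Let $F\in\mathcal C_1$. On each strip, choose a derived isomorphism $\psi_j:(P_{I_j},d_j)\to F$ as in Lemma 5. We adjust these choices for $j=1,\dots,\ell+1$ in turn.

By Lemma 4, the isomorphism $\psi_{j-1}^{-1}\psi_j$ over $J_j$ is represented by a chain map $g\in\mathfrak b(J_j)$ of degree $0$. Its diagonal entries are the maps induced on microstalks. They are nonzero, so $g$ is invertible.

For $j\le\ell$, write $gv_p=\alpha v_p+\beta v_q+\cdots$ and put $\lambda_j=-\alpha^{-1}\beta$. Since $g$ has degree $0$, we have $\lambda_j=0$ unless $|c_j|=0$. Let $e_j$ send $v_p$ to $v_p-\lambda_jv_q$ and fix the other $v_i$. Put $e_{\ell+1}=1$.

For $j\le\ell$, the operator $\gamma=e_j^{-1}g$ has no $(v_p\mapsto v_q)$ entry. So in all cases (4) shows that $\gamma=e_j^{-1}g$ is an invertible element of $\mathfrak b(I_j)$. Replace $d_j$ by $\gamma d_j\gamma^{-1}$ and $\psi_j$ by $\psi_j\gamma^{-1}$. We now have
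$$d_j=e_j^{-1}d_{j-1}e_j,\qquad \psi_j=\psi_{j-1}e_j\ \text{ in the derived category over }J_j.\tag{6}$$

Define $\epsilon(c_j)=\lambda_j$. We show by induction that $d_j=\epsilon(A^j)$, which holds for $j=0$. Compute $d_j$ from (6) by the change of basis in Lemma 3. Its $(v_p\mapsto v_q)$ entry is $\epsilon(A^{j-1}_{pq})=\epsilon(\partial c_j)$, and its other entries are given by (3). But that first entry vanishes, because $d_j\in\mathfrak b(I_j)$. So
$$\epsilon(\partial c_j)=0\qquad\text{and}\qquad d_j=\epsilon(A^j).$$

At a right cusp, the $(v_p\mapsto v_q)$ entry of $d_{\ell+1}=d_\ell$ is nonzero. Indeed it was $1$ before the adjustment, and conjugating by a triangular matrix only rescales the entries between adjacent strands. So we may put
$$\epsilon(t_i)^{\pm1}=-\epsilon(A^\ell_{pq}),\qquad \epsilon(r_i)=0.$$
Then $\epsilon(\partial r_i)=0$, and $\epsilon$ is an augmentation.

The $\psi_j$ define a morphism $\bigoplus(P_{I_j},d_j)\to F$ in the derived category of the plane. By (6), its composite with the first map of (5) is zero. It therefore factors through a morphism $\bar S(\epsilon)\to F$. This morphism restricts to $\psi_j$ on each strip, so it is an isomorphism.

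Hence $S$ is an equivalence for plats. By Lemma 1 and Fact B, the theorem holds for every $(\Lambda,\mu)$. ∎

## 7. Two complements

Neither is needed above.

**The front model.** For a plat, [NRSSZ] also define $\mathcal Aug_+$ using the DGA of $m+1$ small vertical translates of the front, numbered from the top. We show that the proof covers this model too.

The union of the translates is again a plat. Label a crossing by $ab$ if its descending strand is on copy $a$ and its ascending strand is on copy $b$. The crossings near a left cusp form a strictly upper triangular matrix $Y_u$, and those near $c_j$ form a full matrix $\Phi(c_j)=(c_j^{ab})$. The generators near right cusps have $a\ge b$, so they give no morphisms.

Apply Lemma 3 to this larger plat, and let $\mathbf v_i$ be the column of copies of $v_i$. Passing the crossings near a left cusp replaces $\mathbf v_q$ by $\mathbf v_q'=\mathbf v_q-Y\mathbf v_p$, and
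$$\partial\mathbf v_p=Y\mathbf v_p+\mathbf v_q',\qquad \partial\mathbf v_q'=Y\mathbf v_q'+(Y^2-\partial Y)\mathbf v_p .$$
The differential is triangular with respect to height, so $\partial Y=Y^2$.

Suppose inductively that $\partial\mathbf v_i=Y_{u(i)}\mathbf v_i+\sum_h\Phi(A^{j-1}_{ih})\mathbf v_h$ in the current basis. Passing the crossings near $c=c_j$ replaces $\mathbf v_p$ by $\mathbf v_p'=\mathbf v_p-\Phi(c)\mathbf v_q$. The coefficient of $\mathbf v_q$ in $\partial\mathbf v_p'$ is
$$\Phi(\partial c)+Y_{u(p)}\Phi(c)-(-1)^{|c|}\Phi(c)Y_{u(q)}-\partial\Phi(c).$$
It vanishes by triangularity. By (3), the other coefficients continue the induction.

So (1) holds for the letters $y_u$ and $c_j$. The front model is therefore the category of §2.2 with the basis vectors $r_i^+,t_i^+$ omitted. The letters $r_i,t_i$ do not occur in the differential of the basis of $\mathcal K$. Sections 4–6 apply unchanged, except that level $\ell+1$ of $\mathrm{Hom}_+$ is now zero.

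**Higher rank.** In §2.2, replace augmentations by DGA maps $\mathcal A\to\mathrm{Mat}_R(k)$, and replace each symbol $s^{ab}$ by an $R\times R$ matrix of symbols. This gives the representation category $\mathcal Rep_R$ of [CNS]. In the proof, replace each summand $k_O$ of $K$ and $P_I$ by the sheaf of row vectors $k_O^R$, and read matrix entries as $R\times R$ blocks. Where §6 needs an entry to be nonzero, read "invertible". No step uses that entries commute. The same proof thus gives $\mathcal Rep_R\simeq\mathcal C_R$, the equivalence with microlocal rank $R$ sheaves conjectured in [CNS, Conjecture 1.1].
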